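\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=25mm]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\NS}{NS}
\newcommand{\Db}{\mathrm{D}^{\mathrm b}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\ca}[1]{\mathcal{#1}}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\begin{document}

\title{On positive products of spherical twists on K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a nonempty composition of spherical twists on a projective K3 surface is never the identity or a negative shift, and that its upper shifting number is nonnegative. The twists are taken around objects obtained by repeated twisting from stable bundles and line bundles on smooth rational curves. The surface is required to satisfy a lattice condition, which holds if the Picard rank is at most ten or if the transcendental lattice contains a hyperbolic plane.

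The result cannot be proved by counting twists: on one such surface the shift $[4]$ has arbitrarily long factorisations. Our proof specialises the whole composition to a nodal surface and detects it at the node.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A spherical object $S$ in the derived category of a smooth projective variety determines an autoequivalence $T_S$, the mirror of a positive Dehn twist \cite{ST}. Barbacovi showed in \cite{Bar} that any composition $T_{S_1}\circ\dots\circ T_{S_\ell}$ is the twist around one spherical functor, whose source is glued from $\ell$ points. We study the most basic question about this composition: can it be trivial?

For mapping class groups of closed surfaces the answer is yes, and the resulting relations are the monodromies of Lefschetz fibrations over the sphere. They retain a positivity property, as their Hodge bundles have positive degree \cite{Smi}. In a derived category the role of this degree is played by the shift. For instance, on an elliptic curve $(T_{\ca O}T_{\ca O_p})^6\simeq[2]$, and only positive shifts can occur, because the shift is proportional to the number of twists. Positive relations are also impossible in a Liouville domain \cite{BGZ}, but that argument needs the boundary. On a K3 surface there is no boundary, and we will see that the shift does not determine the number of twists.

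Let $X$ be a complex projective K3 surface. The \emph{standard} spherical objects of $\Db(X)$ form the smallest class that
\begin{itemize}
\item contains the spherical vector bundles that are $\mu$-stable for some ample class, and the sheaves $\ca O_\Gamma(k)$ for all smooth rational curves $\Gamma$;
\item is closed under shifts, and contains $T_S^{\pm1}(S')$ whenever it contains $S$ and $S'$.
\end{itemize}
These are the objects that arise from the walls of Bridgeland's chamber decomposition \cite[\S\S12--13]{Bri}. A \emph{positive product} is a composition of $\ell\geq1$ twists around standard spherical objects. We consider the condition
\begin{equation}\tag{$\star$}\label{star}
\text{there is } \delta\in \NS(X)^\perp\subset H^2(X,\mb Z)\text{ with }\delta^2=-2\text{ and }\NS(X)\oplus\mb Z\delta\text{ primitive.}
\end{equation}
It holds if $\NS(X)^\perp$ contains a unimodular hyperbolic plane, which is the usual condition for $X$ to have a mirror family \cite{Dol}. It also holds whenever the Picard rank is at most $10$. Indeed, in that range $\NS(X)\oplus\langle-2\rangle$ embeds primitively in the K3 lattice, and the primitive embedding of $\NS(X)$ is unique \cite[\S2]{Mor}.

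\begin{thm}[Theorem \ref{main}]
Suppose that $X$ satisfies \eqref{star}.
\begin{enumerate}
\item If a positive product is isomorphic to $[n]$, then $n\geq2$.
\item There is a split generator $G$ of $\Db(X)$ such that every positive product $\Phi$ satisfies $\Hom(G,\Phi(G)[j])\neq0$ for some $j\leq8$. In particular, the upper shifting number $\tau^+(\Phi)$ is nonnegative.
\end{enumerate}
\end{thm}

Here, following Fan and Filip \cite{FF}, we set $\tau^+(\Phi)=-\lim_k\frac1k\min\{j:\Hom(G,\Phi^k(G)[j])\neq0\}$, and $\tau^-$ is defined likewise with the maximum.

\begin{cor}[Corollary \ref{order}]
If $X$ satisfies \eqref{star}, the group generated by the standard twists has a bi-invariant partial order in which all of them are strictly positive.
\end{cor}

\begin{rmk}
In Picard rank one the group of autoequivalences was determined by Bayer and Bridgeland \cite{BB}. Wang \cite{Wan} recently estimated the shifting numbers of words with all exponents at least two in certain collections of spherical bundles; see Section \ref{shifting}. Our argument needs no presentation of the group, and it does not assume that the space of stability conditions is simply connected. It does not cover surfaces that fail \eqref{star}, such as those of Picard rank $20$. We also do not prove that every spherical object is standard.
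\end{rmk}

The next result shows that positivity is not detected by any homomorphism to $\mb R$. It is a categorical form of a construction of Hashimoto and Sano \cite{HS}.

\begin{thm}[Theorem \ref{long}]
There is a quartic surface of Picard rank $5$ on which $[4]$ is a positive product of $72+288n^2$ twists for every $n\geq0$.
\end{thm}

The idea of the main proof is the following. A positive product comes with a natural transformation from the identity, whose cone is built from the $S_i$. On $X$ this transformation can vanish, since the $S_i$ can generate $\Db(X)$. On a nodal surface perfect complexes do not generate, and the transformation cannot vanish at the node. The work lies in moving a relation to the nodal surface, because autoequivalences of K3 surfaces do not specialise uniquely. We do this by wall-crossing near the locus where the exceptional curve is massless. The use of Mukai's lemma to control stable factors follows \cite{HMS,BB}.

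\section{Generalities}

In this section $Y$ denotes a complex projective K3 surface and $W=\mb Z\oplus\NS(Y)\oplus\mb Z$ its Mukai lattice, so that $\chi(E,F)=-\pr{v(E)}{v(F)}$. A \emph{root} is a vector of square $-2$. An object $E$ is \emph{rigid} if $\Ext^1(E,E)=0$. All functors are derived.

\subsection{Twists and rigid objects}

We use the gluing theorem in the following form.

\begin{thm}[{\cite{Bar}}]\label{glue}
Given spherical objects $S_1,\dots,S_\ell\in\Db(Y)$, there is a category with a full exceptional collection $E_1,\dots,E_\ell$ and a spherical functor $F$ from it to $\Db(Y)$, with $F(E_i)=S_i$, that fits in a triangle
\[
FF^R\longrightarrow\mathrm{id}\longrightarrow T_{S_1}\circ\dots\circ T_{S_\ell}.
\]
\end{thm}

\emph{Mukai's lemma} \cite[\S2]{BB} says that for a triangle $A\to E\to B$ with $\Hom(A,B)=0$ we have
\[
\dim\Ext^1(A,A)+\dim\Ext^1(B,B)\leq\dim\Ext^1(E,E).
\]

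\subsection{Stability conditions}

We call $Z\colon W\to\mb C$ \emph{regular} if its kernel in $W_{\mb R}$ is negative definite and contains no root. We only consider stability conditions $\sigma=(Z,\ca P_\sigma)$ with regular central charge. We need the following results.

\begin{itemize}
\item[(S1)] The map $\sigma\mapsto Z$ is a covering. If the kernel of $Z$ is negative definite, then $\|x\|\leq A|Z(x)|$ for some $A$ and all $x\in W$ with $x^2\geq-2$, except for the roots in the kernel. For regular $Z$ the constant is locally uniform. Classes of stable objects satisfy $x^2\geq-2$. See \cite[\S\S5, 8]{Bri}.

\item[(S2)] For real classes $\beta,\omega$, with $\omega$ ample and $\omega^2>2$, there is a continuous family of stability conditions $\sigma_{\beta,\omega}$ with central charges $\pr{e^{\beta+i\omega}}{-}$, for which all $\ca O_y$ are stable of phase $1$. If $S$ is a sheaf and $S[1]$ lies in the heart, then all subsheaves of $S$ have $\omega$-slope at most $\beta\cdot\omega$. By (S1), the family extends to nef $\omega$ wherever the central charge is regular. If $\Gamma$ is a smooth rational curve with $\omega\cdot\Gamma=0$ and $k<\beta\cdot\Gamma<k+1$, then $\ca O_\Gamma(k)$ is semistable of phase $1$. See \cite[\S\S6, 10--12]{Bri}.

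\item[(S3)] Every root is the class of a $\sigma_{\beta,\omega}$-semistable object. This is due to Yoshioka, see \cite[\S6]{BM}; one passes from generic to arbitrary stability conditions by taking a limit.
\end{itemize}
For $x=(r,D,s)$ with $r\neq0$, the central charge of $\sigma_{\beta,\omega}$ is
\[
\frac{x^2+r^2\omega^2-(D-r\beta)^2}{2r}+i\,(D-r\beta)\cdot\omega .
\]
As $\omega^2>2$, the Hodge index theorem gives
\begin{equation}\label{rank}
\text{$\sigma_{\beta,\omega}$-stable objects of phase $1$ have rank at most $0$.}
\end{equation}

\begin{lem}\label{near}
Given $\sigma$ and $\mu>0$, for all $\sigma'$ sufficiently close to $\sigma$ every $\sigma'$-semistable object of mass at most $\mu$ is $\sigma$-semistable. Moreover, if $E\in\ca P_\sigma(\phi)$ has mass at most $\mu$, then its $\sigma'$-stable factors lie in $\ca P_\sigma(\phi)$.
\end{lem}

\begin{proof}
This is the argument of \cite[\S9]{Bri}. In both statements the factors in question have phases in an arbitrarily short interval, and hence have bounded mass. By (S1) their classes range over a finite set. So if the interval is short enough, their central charges for $\sigma$ lie on one ray.
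\end{proof}

For a root $v$ put $v^*(x)=-\pr vx/2$. We say that $v$ is \emph{$\kappa$-light} for $Z$, where $\kappa<1$, if
\[
|Z(v)\,v^*(x)|\leq\kappa\,|Z(x)|\qquad\text{for all }x\in W\setminus\{\pm v\}\text{ with }x^2\geq-2 .
\]

\begin{lem}\label{rotate}
A semistable object $S$ whose class $v$ is a $\kappa$-light root is stable. Suppose moreover that $\sigma_t$ is a path starting at the given stability condition, with central charges
\[
Z_t=Z+(e^{i\pi t}-1)Z(v)\,v^*,
\]
and that $v$ is $\kappa$-light for all $Z_t$. Then:
\begin{enumerate}
\item if $\RHom(S,E)=0$, the extreme phases $\phi^\pm_t(E)$ are $\kappa$-Lipschitz in $t$;
\item $\sigma_1=T_S(\sigma_0)$.
\end{enumerate}
\end{lem}

\begin{proof}
If $S$ had several stable factors, their classes $x_i$ would differ from $\pm v$. Then $\sum v^*(x_i)=1$ would give $|Z(v)|\leq\kappa\sum|Z(x_i)|=\kappa|Z(v)|$, which is absurd. So $S$ is stable, and it remains so along the path. Since $\chi(v,v)>0$, the only stable objects of class $\pm v$ are the shifts of $S$. The phase of any other class $x$ with $x^2\geq-2$ moves with speed at most $\kappa$.

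Choose a $\sigma_t$-stable object $A_t$ of phase $\phi_t^+(E)$ with a nonzero map to $E$. If $t'$ is close to $t$, then $A_{t'}$ is $\sigma_t$-semistable of phase $\phi^+_t(E)$, by Lemma \ref{near} and the finiteness used in its proof. Thus $\phi^+_t(E)$ is $\kappa$-Lipschitz on any interval on which $A_t$ is not a shift of $S$. The same applies to $\phi^-_t(E)$, and with Serre duality this proves (1).

For (2), we may assume that $S$ has phase $1+t$. Let $M\in\ca P_{\sigma_0}(0,1]$ and $E=T_S(M)$. As $S$ is simple in this heart, $S\otimes\Hom(S,M)\to M$ is injective, and so $E\in\ca P_{\sigma_0}[0,1]$. Moreover
\[
\Hom(S[j],E)=\Hom(S[j+1],M),\qquad\Hom(E,S[j])=\Hom(M,S[j+1]).
\]
The first group vanishes unless $j\leq-1$, and the second unless $j\geq-1$. Hence, for $0\leq t\leq1$, the Lipschitz bound applies to $\phi^+_t(E)$ when it exceeds $1$, and to $\phi_t^-(E)$ when it is negative. Writing $\sigma'=T_S(\sigma_0)$, we obtain
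\[
\ca P_{\sigma'}(0,1]\subset\ca P_{\sigma_1}(-1,2].
\]
Taking orthogonals gives the same inclusion with $\sigma'$ and $\sigma_1$ exchanged.

The two stability conditions have the same central charge, and we conclude as in \cite{FLZ}. For $E\in\ca P_{\sigma'}(0,1]$ take the triangle $B[1]\to E\to E'$ with $B\in\ca P_{\sigma_1}(0,1]$ and $E'\in\ca P_{\sigma_1}(-1,1]$. Then $B[1]\in\ca P_{\sigma'}(0,3]$ and $E'[-1]\in\ca P_{\sigma'}(\leq1)$, so $B[1]\in\ca P_{\sigma'}(0,1]$. Thus $Z_1(B)$ and $-Z_1(B)$ are both central charges of objects in a heart, which forces $B=0$. Dually, $E$ has no part in $\ca P_{\sigma_1}(-1,0]$. So the hearts agree.
\end{proof}

\subsection{A nodal degeneration}\label{degeneration}

From now until the end of Section \ref{positive}, $X$ satisfies \eqref{star}. Put $N=\NS(X)$, let $\ca K\subset N_{\mb R}$ be the ample cone, and set $R=\mb C[[t]]$. A root $\gamma+n\delta$ of $N\oplus\mb Z\delta$ with $\gamma\neq0$ and $n\neq0$ has $\gamma^2\geq0$. Therefore
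\begin{equation}\label{roots}
\text{a root of $N\oplus\mb Z\delta$ orthogonal to some $\omega\in N_{\mb R}$ with $\omega^2>0$ lies in $N$ or is $\pm\delta$.}
\end{equation}

\begin{prop}\label{family}
There are flat projective families $\ca X$ and $\ca Y$ over $R$, both with Picard group $N$, with the following properties.
\begin{enumerate}
\item The special fibre of $\ca X$ is $X$.
\item The special fibre $\overline Y$ of $\ca Y$ has one node $p$ and no other singularity. Its minimal resolution $\pi\colon Y\to\overline Y$ is a K3 surface with $\NS(Y)=N\oplus\mb ZC$, where $C=\pi^{-1}(p)$.
\item The geometric generic fibres are isomorphic as schemes, compatibly with $N$, to one K3 surface $X'$ with Picard group $N$.
\item The ample cones of $X'$ and $\overline Y$ are both $\ca K$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $H\in N\cap\ca K$, and consider the component of the period domain of $N^\perp$ that contains the period of $X$. A very general point of its divisor $\delta^\perp$ is the period of a K3 surface $Y$, and $\NS(Y)=N\oplus\mb Z\delta$ by primitivity. After changing the marking by a sign and by reflections, $H$ is nef and $\delta$ is effective. By \eqref{roots}, $H$ contracts exactly one curve $C$, of class $\delta$. This defines $\overline Y$.

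Consider the moduli stack of K3 surfaces with rational double points and a primitive marking by $N$ for which $H$ is ample. It is smooth, and by the Torelli theorem $X$ and $\overline Y$ lie in the same connected component \cite{Dol,AE}. This component is therefore irreducible. For $\ca X$ and $\ca Y$ we take formal arcs through these two points that map the generic point of $\operatorname{Spec}R$ to the generic point of the component. Their geometric generic fibres then differ by an automorphism of $\overline{\mb C((t))}$. The last assertion follows from \eqref{roots}.
\end{proof}

Put $c=\ca O_C(-1)$, and write $\delta$ also for $v(c)=(0,C,0)$. The functor $\pi^*$ identifies the perfect complexes on $\overline Y$ with
\[
\Perf=\{E\in\Db(Y):\RHom(c,E)=0\},
\]
see \cite[\S2]{KKS}. We have $W=V\oplus\mb Z\delta$ with $V=\mb Z\oplus N\oplus\mb Z$, and objects of $\Perf$ have classes in $V$.

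A \emph{lift} of $E\in\Perf$ is a perfect complex on $\ca Y$ with special fibre $E$. Morphism complexes between lifts are perfect over $R$ and commute with base change. Hence dimensions of $\Hom$ spaces can only increase on the special fibre. Also, a morphism $E\to E'$ extends to given lifts if $\Ext^1(E,E')=0$. In particular a rigid object $E$ has at most one lift, whose restriction to $X'$ we denote by $E_{X'}$.

Every spherical $S\in\Perf$ has a lift. Indeed, the trace $\Ext^2(S,S)\to H^2(\ca O_{\overline Y})$ is an isomorphism. It takes the obstruction to deforming $S$ to the obstruction for $\det S\in N$ \cite{HT,STV}, which vanishes, and the resulting formal deformation algebraises \cite{Lie}. The cones defining $T_S^{\pm1}(E)$ can be formed over $R$, so twisting commutes with lifting. All of these remarks apply equally to $\ca X$.

\section{Positive products}\label{positive}

\subsection{The statement}

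Choose $\ca O(1)\in N$ very ample on both $X$ and $\overline Y$, and put $G=\ca O\oplus\ca O(-1)\oplus\ca O(-2)$.

\begin{thm}\label{main}
Let $\Phi$ be a positive product on a projective K3 surface $X$ satisfying \eqref{star}.
\begin{enumerate}
\item If $\Phi\simeq[n]$, then $n\geq2$.
\item We have $\Hom(G,\Phi(G)[j])\neq0$ for some $j\leq8$. Consequently $\tau^+(\Phi)\geq0$.
\end{enumerate}
\end{thm}

\begin{cor}\label{order}
On the group generated by the standard twists, declare $\Phi<\Psi$ if $\Phi^{-1}\Psi$ is a positive product. This is a strict partial order, invariant under left and right multiplication. In particular every positive product has infinite order.
\end{cor}

\begin{proof}
Positive products are closed under composition. They are closed under conjugation because $\Psi T_S\Psi^{-1}\simeq T_{\Psi(S)}$. By Theorem \ref{main}, the identity is not among them.
\end{proof}

The proof of the theorem has four steps. We first construct Harder--Narasimhan filtrations of rigid objects that stay inside $\Perf$ (Proposition \ref{filtration}). We then show that their existence is compatible with twisting (Proposition \ref{twist}). Next we specialise the standard objects to $\Perf$ (Proposition \ref{specialise}). Finally we lift the filtrations (Lemma \ref{lift}) and evaluate at the node.

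\subsection{Stability conditions near the node}

Write a central charge as $Z(w+n\delta)=\xi(w)+nz$, with $\xi\colon V\to\mb C$ and $z\in\mb C$. If $\xi$ has negative definite kernel, let $m(\xi)$ be the largest number $m$ such that
\[
|\xi(w)|^2\geq m^2w^2\ \text{ for }w\in V_{\mb R},\qquad|\xi(w)|\geq m\ \text{ for }0\neq w\in V\text{ with }w^2\geq0 .
\]
It is positive and continuous in $\xi$, and it is invariant under isometries of $V$. Set
\[
\ca T=\{(\xi,z):\xi\text{ is regular on }V,\ 0<|z|<m(\xi)/2\}.
\]
If $x=w+n\delta\neq\pm\delta$ and $x^2\geq-2$, then $w^2\geq2n^2-2$, and so $|n|\,m(\xi)\leq|\xi(w)|$. The same inequality holds for real vectors with $x^2\geq0$. It follows that every $Z\in\ca T$ is regular, and that $\delta$ is $\kappa$-light for $Z$ with $\kappa=|z|/(m(\xi)-|z|)$.

Take $\beta\in N_{\mb R}$ and $\omega\in\ca K$ with $\omega^2>2$. The stability conditions
\[
\sigma_{\beta+bC,\ \omega-aC},\qquad a\geq0,\quad(a,b)\neq0\text{ sufficiently small},
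\]
lie over $\ca T$ and form a connected set. Let $\ca M$ be the connected component of the preimage of $\ca T$ that contains them. It also contains those of their limits that lie over $\ca T$.

For $a=0$ and $b>0$, the sheaf $c$ is semistable of phase $1$. By Lemma \ref{rotate} and connectedness, it is stable everywhere on $\ca M$. For $\sigma\in\ca M$ and $\phi\in\mb R$, let $\sigma^\phi\in\ca M$ be obtained by rotating $z$, with $\xi$ and $|z|$ fixed, until $c$ has phase $\phi$. Define
\[
\ca B_\sigma(\phi)=\Perf\cap\ca P_{\sigma^\phi}(\phi).
\]
In other words, we always test semistability with $c$ placed at the phase under consideration.

\begin{lem}\label{slices}
Let $\sigma\in\ca M$.
\begin{enumerate}
\item $\ca B_\sigma(\phi+1)=\ca B_\sigma(\phi)[1]$.
\item $\Hom(\ca B_\sigma(\phi),\ca B_\sigma(\phi'))=0$ if $\phi>\phi'$.
\item If $M\in\ca B_\sigma(\phi)$ is rigid, then all its $\sigma^\phi$-stable factors are spherical and lie in $\Perf$.
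\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{rotate} we have $\sigma^{\phi+1}=T_c(\sigma^\phi)$, and $T_c$ fixes the objects of $\Perf$. This gives (1). By the same lemma, the $\sigma^{\phi'}$-phases of an object of $\ca B_\sigma(\phi)$ are at least $\phi-\kappa(\phi-\phi')>\phi'$. This gives (2).

We prove (3) by induction on the length of $M\neq0$. Let $s_i$ be the distinct stable factors other than $c$, with multiplicities $a_i$ and classes $x_i=w_i+n_i\delta$. Distinct stable objects of the same phase have nonnegative Mukai pairing. Pairing with $\delta$ gives $n_i\leq0$, and hence
\[
\pr{w_i}{w_j}=\pr{x_i}{x_j}+2n_in_j\geq0\qquad(i\neq j).
\]
Now $v(M)=\sum a_iw_i$, and $v(M)^2<0$ by rigidity. So $\pr{w_i}{v(M)}<0$ for some $i$. For this $i$ we must have $w_i^2=x_i^2+2n_i^2<0$, that is, $x_i^2=-2$ and $n_i=0$. Thus $s=s_i$ is spherical. It lies in $\Perf$, because $\Hom(c,s)=\Hom(s,c)=0$ and $\chi(c,s)=0$.

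Since $\chi(s,M)>0$, there is a nonzero map $s\to M$ or $M\to s$. In the first case let $M'$ be the quotient of $M$ by $s\otimes\Hom(s,M)$. Then $M'\in\ca B_\sigma(\phi)$ and $\Hom(s,M')=0$. So $M'$ is rigid by Mukai's lemma, and induction applies. The second case is dual.
\end{proof}

\begin{rmk}
Part (3) uses the primitivity in \eqref{star}, through the fact that the $n_i$ are integers. It is an analogue of Brink's description of the centraliser of a reflection in a Coxeter group \cite{Brink}, in the case where the reflection has no odd bonds.
\end{rmk}

\begin{dfn}
A \emph{$\sigma$-filtration} of $E$ is a tower $0=E_0\to\dots\to E_r=E$ whose cones $M_i$ are nonzero objects of $\ca B_\sigma(\phi_i)$, with $\phi_1>\dots>\phi_r$. A spherical object $S\in\Perf$ is \emph{$\ca M$-stable} if it is $\sigma^\phi$-stable of phase $\phi$ for some $\sigma\in\ca M$ and some $\phi$.
\end{dfn}

By Lemma \ref{slices}, a $\sigma$-filtration is unique if it exists. If $E$ is rigid, then so are the $M_i$, by Mukai's lemma.

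\begin{prop}\label{filtration}
If a rigid object has a $\sigma$-filtration for one $\sigma\in\ca M$, then it has one for every $\sigma\in\ca M$.
\end{prop}

\begin{proof}
We first show that the condition is open. Let $M\in\ca B_\sigma(\phi)$ be one of the factors, and let $\sigma'$ be close to $\sigma$. By Lemma \ref{near}, the Harder--Narasimhan filtration of $M$ for $\sigma'^\phi$ is a filtration in the abelian category $\ca P_{\sigma^\phi}(\phi)$. By Lemma \ref{slices}(3), all subquotients of $M$ in this category lie in $\Perf$.

Let $M'$ be a factor of this filtration, of phase $\psi$. We claim that $M'$ is $\sigma'^\psi$-semistable. If not, Lemma \ref{near} gives a sequence in $\ca P_{\sigma^\phi}(\phi)$ that destabilises it for $\sigma'^\psi$. The terms of this sequence lie in $\Perf$, so their central charges do not depend on $z$. It is also a short exact sequence in the heart $\ca P_{\sigma'^\phi}(\phi-\frac12,\phi+\frac12]$. It therefore destabilises $M'$ for $\sigma'^\phi$, a contradiction. Thus $M'\in\ca B_{\sigma'}(\psi)$, and refining each factor in this way gives a $\sigma'$-filtration.

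Now let $\sigma_t$, $0\leq t\leq1$, be a smooth path in $\ca M$, and suppose that $E$ has $\sigma_t$-filtrations for $t<1$. By (S1) there is a constant $A$ with
\[
|\xi_{t'}(w)-\xi_t(w)|\leq A\,|t'-t|\,|\xi_t(w)|
\]
for all roots $w\in V$. The local description above then shows that $\phi_1$, $\phi_r$ and $\log\sum_i|\xi_t(M_i)|$ are Lipschitz on $[0,1)$. So they are bounded, and only finitely many lists of classes $v(M_i)$ occur.

Choose $t_k\to1$ such that this list is constant and the phases converge. By Lemma \ref{near}, for large $k$ each factor of the $\sigma_{t_k}$-filtration lies in $\ca B_{\sigma_1}(\phi)$, where $\phi$ is its limiting phase. Merging the factors with equal limiting phase gives a $\sigma_1$-filtration. As $\ca M$ is connected, the proposition follows.
\end{proof}

\begin{prop}\label{twist}
If $S$ and $S'$ are $\ca M$-stable, then so are $T_S^{\pm1}(S')$ and the shifts of $S$.
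\end{prop}

\begin{proof}
The claim about shifts follows from $\sigma^{\phi+1}=T_c(\sigma^\phi)$. The twist $T_S$ fixes $c$ and preserves $\ca T$, so it is enough to show that it preserves the component $\ca M$.

Let $v=v(S)$. After rotating the whole central charge, we may assume that $S$ and $c$ are both $\sigma$-stable of phase $1$. After a small perturbation, we may also assume that $\operatorname{Im}\xi$ vanishes in $V$ only on $\mb Zv$. Write $\xi=\xi_0+\zeta v^*$ with $\xi_0(v)=0$ and $\zeta<0$.

Moving $\zeta$ towards $0$ along the real axis keeps the kernel of $\xi$ negative definite, also at $\zeta=0$. It keeps $\xi$ regular as long as $\zeta\neq0$. We can therefore first decrease $|z|$, and then make $|\zeta|$ arbitrarily small, without leaving $\ca T$. The imaginary part of $Z$ is constant along this path. Hence, by Lemma \ref{near}, both stability and strict semistability of $S$ are open conditions on the path, and $S$ stays stable.

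The central charge $(\xi_0,z)$ has negative definite kernel, whose only roots are $\pm v$. By (S1), if $|\zeta|$ is small enough then all the central charges $(\xi_0+e^{i\pi t}\zeta v^*,z)$ lie in $\ca T$, and $v$ is $\frac12$-light for them. Lemma \ref{rotate} now gives a path in $\ca M$ from a stability condition to its image under $T_S$.
\end{proof}

\subsection{Specialisation}

\begin{prop}\label{specialise}
Every standard spherical object on $X'$ is of the form $S_{X'}$ for an $\ca M$-stable $S$. Every line bundle in $N$ is $\ca M$-stable.
\end{prop}

\begin{proof}
By Proposition \ref{twist} we only have to treat the two kinds of sheaves.

\emph{Bundles.} Let $S'$ be a $\mu$-stable spherical bundle on $X'$, of class $v=(r,l,s)$. Since $\mu$-stability is open in the polarisation, $S'$ is $\mu_\omega$-stable for some $\omega\in\ca K$ with $\omega^2>2$ and $\omega^\perp\cap N=0$. Take $\beta=l/r+bC$ with $b>0$ small, and put $\sigma=\sigma_{\beta,\omega}$. Then $\sigma=\sigma^1\in\ca M$ and $z=-2b$. By (S3) there is a semistable object $M$ of class $-v$ and phase $1$.

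We claim that $M$ is stable. The classes of its stable factors have real central charge, so they have the form $w+n\delta$ with $w=av+e\,(0,0,1)$ and $a,e\in\mb Q$. By \eqref{rank} we have $a\leq0$, and $w^2=-2a(a+er)$. There are three cases.
\begin{itemize}
\item If $a=0$, then $e\in\mb Z$, $|n|\leq1$ and $-e+nz<0$. So $e\geq0$.
\item If $a<0$ and $w^2\geq0$, then $e>0$.
\item If $a<0$ and $w^2=-2$, then $n=0$. Also $\pr wv=-a-a^{-1}$ is an integer, so $a=-1$ and $e=0$.
\end{itemize}
The numbers $e$ add up to zero, so they all vanish. Hence one factor has class $-v$, and it is then the only factor.

It follows that $M\in\Perf$, as $M$ and $c$ are distinct stable objects of the same phase with $\chi(c,M)=0$. By \eqref{rank}, the stable factors of each $\ca O_y$ have rank zero. Thus $\Hom(M,\ca O_y[j])=0$ for $j\neq1$, and $M=S[1]$ for an $\ca M$-stable vector bundle $S$.

For any ample $\omega'$ on $Y$ close to $\omega$, we can choose $\beta'$ close to $\beta$ with $(l-r\beta')\cdot\omega'=0$. Then $S[1]$ is $\sigma_{\beta',\omega'}$-stable of phase $1$, so $S$ is $\mu_{\omega'}$-semistable by (S2). In the limit, $S$ is $\mu_\omega$-semistable. So is $S_{X'}$, because the flat limit of a destabilising subsheaf would destabilise $S$.

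Since $\chi(S',S_{X'})=2$, there is a nonzero map between $S'$ and $S_{X'}$ in one direction. These bundles have the same rank and determinant, and $S'$ is $\mu_\omega$-stable, so the map is an isomorphism. For $r=1$ this also proves the assertion about line bundles.

\emph{Curves.} Let $\gamma\in N$ be the class of a smooth rational curve $\Gamma'\subset X'$. Choose $\omega$ in the closure of $\ca K$ with $\omega^2>2$ and $\omega^\perp\cap N=\mb Z\gamma$. By \eqref{roots}, the only roots of $\NS(Y)$ orthogonal to the nef class $\omega$ are $\pm\gamma$ and $\pm\delta$. So $\gamma$ is the class of a smooth rational curve $\Gamma\subset Y$ disjoint from $C$. It deforms to $\Gamma'$ since $H^1(\ca O_Y(\Gamma))=0$.

Given $k$, choose $\beta\in N_{\mb R}+bC$, with $b>0$ small, such that $\beta\cdot\Gamma=k+1-2b$. Then $\sigma_{\beta,\omega}\in\ca M$, and $\ca O_\Gamma(k)$ is semistable of phase $1$ and mass $2b$. By \eqref{rank} its stable factors have rank zero, and so they have $c_1\in\{0,\pm\gamma,\pm\delta\}$. Each of them therefore has mass at least $2b$. Hence $\ca O_\Gamma(k)$ is $\ca M$-stable.
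\end{proof}

\begin{lem}\label{lift}
Let $E$ be rigid, with a $\sigma$-filtration of phases $\phi_1>\dots>\phi_r$. Then $E$ has a lift, and there are stable factors $s$ of $M_1$ and $s'$ of $M_r$ such that
\[
\Hom(s_{X'},E_{X'})\neq0,\qquad\Hom(E_{X'},s'_{X'})\neq0 .
\]
\end{lem}

\begin{proof}
Consider any object $E$, rigid or not, with a $\sigma$-filtration all of whose stable factors are spherical and lie in $\Perf$. We construct a lift by induction on the number of these factors.

Let $s\subset M_1$ be stable, put $A=s\otimes\Hom(s,M_1)$, and let $B$ be the cone of $A\to E$. Then $B$ is of the same kind as $E$, and $\Hom(s,B[j])=0$ for $j\leq0$ by Lemma \ref{slices}. Both $A$ and $B$ have lifts. The connecting map $B\to A[1]$ extends to them, because
\[
\Ext^2(B,A)=\Hom(A,B)^*=0 .
\]
Its fibre is a lift of $E$. By semicontinuity there are no maps of degree $-1$ from $s_{X'}$ to the lift of $B$ on $X'$. So $s_{X'}$ maps nontrivially to the lift of $E$.

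By Lemma \ref{slices}(3) this applies to a rigid $E$, and the dual construction produces $s'$. The two constructions give the same lift, since $E$ is rigid.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Stable spherical bundles and smooth rational curves on $X$ deform along $\ca X$ to objects of the same kind. So the standard objects occurring in $\Phi$ deform to standard objects on $X'$, and they define a positive product $\Phi'$. By Proposition \ref{specialise} these objects specialise to $\ca M$-stable objects $S_1,\dots,S_\ell$ on $Y$. Put $\Phi_0=T_{S_1}\circ\dots\circ T_{S_\ell}$.

For a line bundle $L\in N$, the objects $\Phi_0^{\pm1}(L)$ are $\ca M$-stable by Proposition \ref{twist}. By Proposition \ref{filtration} they have $\sigma$-filtrations for all $\sigma\in\ca M$. Their lifts restrict to $\Phi'^{\pm1}(L)$ on $X'$.

Let $F$ be the functor of Theorem \ref{glue} for $S_1,\dots,S_\ell$. Its image lies in $\Perf$. Fix $y\in C$. Evaluating the triangle of that theorem at $\ca O_y$ and pushing forward, we obtain
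\[
\pi_*FF^R(\ca O_y)\longrightarrow\ca O_p\xrightarrow{\ \eta\ }\pi_*\Phi_0(\ca O_y).
\]
The first term is perfect. The sheaf $\ca O_p$ is not, so it is not a direct summand of the first term. Hence
\begin{equation}\label{key}
\eta\neq0 .
\end{equation}

\emph{Proof of (1).} Suppose that $\Phi\simeq[n]$. By uniqueness of lifts along $\ca X$, we have $\Phi'(L)\simeq L[n]$ for all $L\in N$. We claim that $E=\Phi_0(L)$ is also isomorphic to $L[n]$.

Choose $\sigma$ and $\phi$ such that $L[n]$ is $\sigma^\phi$-stable of phase $\phi$, and apply Lemma \ref{lift} to $E$. Since $E_{X'}\simeq L[n]$, semicontinuity gives nonzero maps $s\to L[n]$ and $L[n]\to s'$ on $Y$. By Lemma \ref{slices} we get $\phi_1\leq\phi\leq\phi_r$. So $E\in\ca B_\sigma(\phi)$, and $s\simeq L[n]$ is one of its stable factors. As $v(E)=v(L[n])$, the claim follows.

Now $\RHom(L,\pi_*\Phi_0(\ca O_y))\simeq\mb C[n]$ for all $L\in N$. Taking $L$ very negative, we see that $\pi_*\Phi_0(\ca O_y)$ is the $n$-th shift of a sheaf of length one. By \eqref{key}, $n\geq0$.

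Suppose that $n=0$. Then $\eta$ is an isomorphism, so for a nonzero map $L\to\ca O_y$ the composite $L\to\ca O_y\to\Phi_0(\ca O_y)$ is nonzero. By naturality it factors through $L\to\Phi_0(L)\simeq L$, which is therefore an isomorphism. Thus $FF^R(L)=0$, and by adjunction $F^R(L)=0$. In particular $\RHom(S_1,L)=0$ for all $L\in N$. This is impossible for a nonzero perfect complex on the projective surface $\overline Y$. So $n>0$. Finally, $n$ is even, because spherical twists act trivially on $H^{2,0}(X)$.

\emph{Proof of (2).} On each of our surfaces, $\ca O(1)$ is pulled back along a finite map to $\mb P^2$. Beilinson's resolution shows that if $\RHom(G,E)$ is concentrated in degrees $[a,b]$, then $E$ has cohomology sheaves only in degrees $[a-2,b]$.

By \eqref{key}, $\pi_*\Phi_0(\ca O_y)$ has a cohomology sheaf in some degree at most $0$. Hence there are a summand $L$ of $G$ and an integer $j\leq2$ such that
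\begin{equation}\label{point}
\Hom(E,\ca O_y[j])\neq0,\qquad\text{where }E=\Phi_0^{-1}(L).
\end{equation}

Take $\sigma=\sigma_{bC,\omega}=\sigma^1\in\ca M$, with $b>0$ small. All skyscraper sheaves on $Y$ are $\sigma$-semistable of phase $1$. For $0<\phi\leq1$, an object $M\in\ca B_\sigma(\phi)$ has $\sigma$-phases in $(-1,2)$ by Lemma \ref{rotate}. With Serre duality, this gives $\Hom(M,\ca O_{y'}[i])=0$ for all $y'\in Y$, unless $-1\leq i\leq2$. By Lemma \ref{slices}(1), for every $\phi$ the objects of $\ca B_\sigma(\phi)$ therefore have Tor-amplitude in $[-\phi-2,-\phi+2]$. The same holds for their lifts.

Thus \eqref{point} forces the lowest phase of the $\sigma$-filtration of $E$ to satisfy $\phi_r\leq4$. By Lemma \ref{lift}, $\Phi'^{-1}(L)$ has a nonzero map to a complex concentrated in degrees at least $-6$. So it has a cohomology sheaf in such a degree. It follows that $\Hom(G,\Phi'^{-1}(G)[i])\neq0$ for some $i\geq-6$. By semicontinuity along $\ca X$ the same is true for $\Phi$, and Serre duality gives
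\[
\Hom(G,\Phi(G)[2-i])\neq0,\qquad2-i\leq8 .
\]
Applying this to the positive products $\Phi^k$ gives $\tau^+(\Phi)\geq0$. \qed

\section{Examples}

\subsection{Long factorisations of a shift}

We use two known relations. For a smooth rational curve $\Gamma$ on a K3 surface,
\begin{equation}\label{curve}
-\otimes\ca O(\Gamma)\simeq T_{\ca O_\Gamma(-1)}\circ T_{\ca O_\Gamma},
\end{equation}
see \cite{IU}. On a smooth quartic surface with hyperplane class $H$, the fourth power of $T_{\ca O}\circ(-\otimes\ca O(H))$ is $[2]$ \cite{CK}. Equivalently,
\begin{equation}\label{quartic}
[2]\simeq\Theta_H\circ(-\otimes\ca O(4H)),\qquad\Theta_H=T_{\ca O}\,T_{\ca O(H)}\,T_{\ca O(2H)}\,T_{\ca O(3H)}.
\end{equation}
Hashimoto and Sano \cite{HS} glue two threefolds along a K3 surface using a high power of an automorphism, and they compensate by blowing up many curves. We apply the same device to two copies of \eqref{quartic}.

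\begin{thm}\label{long}
There is a smooth quartic surface of Picard rank $5$ on which $[2]$ is a positive product of $36$ twists, and $[4]$ is a positive product of $72+288n^2$ twists for every $n\geq0$. No homomorphism to $\mb R$ from the group generated by the standard twists is positive on all of them.
\end{thm}

\begin{proof}
Let $N$ have basis $l_1,\dots,l_4,e$, with $l_i^2=-2$, $l_i\cdot l_j=1$ for $i\neq j$, $e\cdot l_i=0$ and $e^2=-4$. Put $H=\sum l_i$. There is a K3 surface with Picard lattice $N$ on which $H$ is nef \cite{Mor}.

A class $x=\sum a_il_i+ke$ of degree $d=x\cdot H=\sum a_i$ has square $d^2-3\sum a_i^2-4k^2$. So there is no root of degree $0$, and no isotropic class of degree $1$ or $2$. By Saint-Donat's criterion \cite{SD}, $H$ embeds the surface as a quartic, and the $l_i$ are lines. The first factorisation now follows from \eqref{curve} and \eqref{quartic}.

The class $f=H-l_1=l_2+l_3+l_4$ is nef and isotropic. The isometry
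\[
g(x)=x+(x\cdot f)\,e-(x\cdot e)\,f+2(x\cdot f)\,f
\]
acts trivially on the discriminant group. It fixes $f$ and every root orthogonal to $f$, so it preserves the set of effective roots. By the Torelli theorem it is induced by an automorphism. Hence \eqref{quartic} holds for each of the classes $H_n=g^n(H)=H+3ne+6n^2f$.

The two factors in \eqref{quartic} commute, because their product is central. Therefore
\[
[4]\simeq\Theta_{H_n}\circ(-\otimes\ca O(4H_n+4H_{-n}))\circ\Theta_{H_{-n}}.
\]
The class $4H_n+4H_{-n}=8H+48n^2f$ is a sum of $32+144n^2$ lines, so \eqref{curve} gives the stated length. A homomorphism $h$ positive on all standard twists would satisfy $h([4])\geq48n^2\,h(T_{\ca O_{l_2}})$ for all $n$, which is impossible.
\end{proof}

This surface satisfies \eqref{star}. In particular, the bound $n\geq2$ in Theorem \ref{main} is attained.

\subsection{Shifting numbers in Picard rank one}\label{shifting}

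Let $X$ have Picard rank one, and let $S_1,\dots,S_q$ be distinct spherical bundles with pairwise vanishing $\Ext^1$, ordered by slope. They are $\mu$-stable by a theorem of Mukai, see \cite{Wan}, and hence standard. Consider a cyclically reduced word
\[
\Phi=T_{S_{p_1}}^{m_1}\circ\dots\circ T_{S_{p_k}}^{m_k},\qquad k\geq2,\quad m_i\geq2,
\]
and let $d$ be the number of indices $i$, taken cyclically, with $p_i>p_{i+1}$. Wang \cite[Theorem 1]{Wan} proves that $\tau^-(\Phi)=-2d-\sum(m_i-2)$ and that $\tau^+(\Phi)-\tau^-(\Phi)\geq d$. Combining this formula for $\tau^-$ with Theorem \ref{main}, we obtain the stronger inequality
\[
\tau^+(\Phi)-\tau^-(\Phi)\geq2d+\sum_i(m_i-2).
\]

\end{document}
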